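\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Phases meeting at the vertex of a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the homogeneous minimizers of the one and two phase Bernoulli problems on a two dimensional cone of arbitrary length $l$. We deduce that $k$ phases of the same sign can meet at the vertex if and only if $l\ge 2\pi k$. For every $l>2\pi$ we also construct a two phase minimizer which vanishes at the vertex and is not Lipschitz.
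\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine the ways in which a minimizing free boundary can pass through a conical point of a surface. Let $\cC$ be the two dimensional cone over a closed curve of length $l$, with vertex $0$. We consider minimizers of the one phase functional
\begin{equation}\label{e:j1}
J_1(u,\Omega)=\int_\Omega |Du|^2+\chi_{\{u>0\}}
\end{equation}
and, for fixed $\lambda_+,\lambda_->0$, of the two phase functional
\begin{equation}\label{e:j}
J(u,\Omega)=\int_\Omega |Du|^2+\lambda_+\chi_{\{u>0\}}+\lambda_-\chi_{\{u<0\}}.
\end{equation}
A function $u\ge0$ minimizes $J_1$ exactly when $\sqrt{\lambda_+}\,u$ minimizes $J$. Away from the vertex the cone is flat, and the regularity theory of \cite{AC,ACF,DSV} applies.

The behavior at the vertex was first studied by M. Allen and H. Chang Lara \cite{ACL}. Their main theorem says that the free boundary can contain the vertex if and only if $l\ge2\pi$. They also found that two positive phases can meet there when $l\ge4\pi$, and remarked that $k$ of them can meet when $l\ge4k\pi$. They left open whether a two phase minimizer with $u(0)=0$ is Lipschitz when $l>2\pi$, and expected that it is. Three dimensional circular cones were later treated in \cite{A,ABGZ}. Spaces with Ricci curvature bounded below are considered in \cite{CZZ,BW}; this class contains $\cC$ only when $l\le2\pi$. For $l>2\pi$ we know of no earlier restriction on the number of phases, or on the angles between them, other than the obvious one that each phase of a $1$-homogeneous solution occupies an angle $\pi$.

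Let $\cC_\rho$ be the ball of radius $\rho$ about the vertex. If $u(0)=0$, we count the components of $\{\pm u>0\}\cap\cC_\rho$ whose closure contains $0$, and we call $N^\pm(u)$ the supremum of this number over $\rho<1$.

\begin{theorem}\label{t:count}
Let $u$ be a minimizer of \eqref{e:j} in $\cC_1$ with $u(0)=0$. Then
\[
N^+(u)\le \frac l{2\pi}\qquad\text{and}\qquad N^-(u)\le \frac l{2\pi}.
\]
Every pair of nonnegative integers satisfying these bounds is attained by some minimizer.
\end{theorem}

The range $l<2\pi$ is the vertex avoidance of \cite{ACL}. The point of Theorem \ref{t:count} is the upper bound for larger $l$, since the reflection argument of \cite{ACL} can be adapted to give $k$ phases for $l\ge2\pi k$.

We obtain the bound from a classification of the blow-ups. A \emph{half-plane} of $\cC$ is an open sector of angle $\pi$. It carries a Euclidean coordinate $X=X_1+iX_2$ in which it is $\{X_2>0\}$. Given $\alpha=(\alpha_1,\dots,\alpha_k)$ with $\alpha_j>0$ and $k\pi+\sum\alpha_j=l$, place $k$ half-planes around the vertex, leaving a \emph{gap} of angle $\alpha_j$ between the $j$-th one and the next. Let $U_\alpha$ be equal to $X_2$ in each half-plane and to $0$ in the gaps. Up to rotations, these are the only candidates for nonzero $1$-homogeneous minimizers of the one phase problem.

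Which of them minimize is decided by an eigenvalue. For $k\ge2$ let $T_k$ be the set of $t\in\R^k$ with $t_1<\dots<t_k<t_{k+1}:=t_1+2\pi$. For $t\in T_k$ consider the Hermitian matrix $L$ given by
\[
L_{jn}=\frac{i}{\sin\frac{t_j-t_n}2}\quad (j\ne n),\qquad L_{jj}=0 .
\]
Let $\Lambda(t)$ be its largest eigenvalue. We will see that $\Lambda(t)$ is simple and that its eigenvector $c$ has no zero entry. Put $c_{k+1}=-c_1$, and let $\delta_j(t)=\arg(c_{j+1}/c_j)$ be the branch which is continuous on $T_k$ and equals $\pi/k$ when the $t_j$ are equally spaced.

\begin{theorem}\label{t:class}
Let $k\ge2$, $\alpha_j>0$ and $l=k\pi+\sum\alpha_j$. The system
\begin{equation}\label{e:system}
\alpha_j=\Big(\frac l{2\pi}-1\Big)(t_{j+1}-t_j)+2\delta_j(t)-\pi,\qquad j=1,\dots,k,
\end{equation}
has a solution $t\in T_k$. For any solution $t$, the function $U_\alpha$ is a minimizer of \eqref{e:j1} if and only if
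\[
l\ge 2\pi\big(1+\Lambda(t)\big).
\]
\end{theorem}

For $k=1$ the matrix is zero and the condition is the one in \cite{ACL}. The homogeneous two phase minimizers are obtained from these in Proposition \ref{p:two}. We do not solve \eqref{e:system} in closed form when $k\ge3$, but the criterion has the following explicit consequences.

\begin{corollary}\label{c:explicit}
Let $k\ge2$.
\begin{enumerate}
\item If $U_\alpha$ is a minimizer then $l\ge2\pi k$, with equality only if all the gaps equal $\pi$. If $l\ge2\pi k$ and the gaps are equal, then $U_\alpha$ is a minimizer.
\item For $k=2$, $U_\alpha$ is a minimizer if and only if
\[
(\alpha_1+\alpha_2)\sin\frac{\pi\alpha_1}{\alpha_1+\alpha_2}\ge2\pi .
\]
\item Every gap of a minimizing $U_\alpha$ is larger than $2$, and the constant $2$ is optimal.
\end{enumerate}
\end{corollary}

The theorem of \cite{ACL} parallels the fact that a path through the vertex is a minimizing geodesic exactly when it leaves an angle of at least $\pi$ on each side. That analogy would predict gaps of at least $\pi$. By (2) this is false: every gap larger than $2$ occurs on a long enough cone. In particular Theorem \ref{t:count} cannot be proved by bounding one gap at a time.

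Our last result concerns regularity. Its second part answers the question from \cite{ACL} in the negative.

\begin{theorem}\label{t:reg}
\begin{enumerate}
\item Let $u\ge0$ be a minimizer of \eqref{e:j1} in $\cC_1$ with $0\in\p\{u>0\}$. Then $u$ has a unique blow-up at $0$, which is a rotation of a minimizing $U_\alpha$ with $k\le l/2\pi$ phases. Near $0$ the set $\{u>0\}$ consists of $k$ domains, each of which unfolds in the plane onto one side of an analytic curve through the origin.
\item For every integer $1\le m<l/2\pi$ there is a minimizer of \eqref{e:j} with $u(0)=0$ and $\sup_{\cC_r}|u|$ comparable to $r^{2\pi m/l}$ as $r\to0$.
\end{enumerate}
\end{theorem}

Both directions of Theorem \ref{t:class} come from one explicit holomorphic map from the disc to the cone, which we use to transplant a sum of $k$ Poisson kernels. Above the threshold the result is a star-shaped supersolution. Below it, the result has less energy than $U_\alpha$. Solutions built from sums of Poisson kernels, on flat surfaces without conical points, are due to Hauswirth, H\'elein and Pacard \cite{HHP}. See also \cite{T}, and \cite{KLT} for the use of the Schwarz function in this problem. The matrix $L$ is the one in the Hilbert inequality of Montgomery and Vaughan \cite{MV}, and Lemma \ref{l:h} is in the spirit of their eigenvector identity; see also \cite{PL}. Proving minimality with the dilations of a barrier is classical, and was done for \eqref{e:j1} in \cite{DJ,A}.

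Section \ref{s:prelim} collects the general properties of minimizers, and Section \ref{s:map} constructs the map. Sections \ref{s:below} and \ref{s:above} treat the two sides of the threshold. In Section \ref{s:phases} we draw the consequences for general minimizers. The appendix contains a growth lemma and the examples of Theorem \ref{t:reg}(2).

\section{Preliminaries}\label{s:prelim}

We use polar coordinates $(r,\theta)$ on $\cC$, with $\theta\in\R/l\Z$, and we set
\[
\beta=\frac l{2\pi},\qquad b=\beta-1,\qquad \xi=r^{1/\beta}e^{i\theta/\beta}.
\]
The coordinate $\xi$ identifies $\cC$ conformally with the plane, and the area element is $\beta^2|\xi|^{2\beta-2}d\xi_1d\xi_2$. Each local branch of $\xi^\beta$ is an isometry. We write $u_\rho(r,\theta)=u(\rho r,\theta)/\rho$. A function defined on all of $\cC$ is called a minimizer if it is one in every $\cC_R$.

\subsection{Properties of minimizers}

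We use four standard facts about a minimizer $u$ of $J$. Their proofs rely on harmonic replacement, cutoff functions, radial barriers and homogeneous extension, and hold for every $l$. See \cite{AC,ACF,V,W} for the plane and \cite{ACL,A} for cones.

\begin{enumerate}
\item[(P1)] $u$ is harmonic in $\{u\neq0\}$ and locally H\"older continuous. The H\"older seminorm is controlled by $l$ and by upper bounds for $\lambda_\pm$ and $\|Du\|_{L^2}$.
\item[(P2)] A sequence of minimizers bounded in $H^1_{loc}$ has a subsequence which converges to a minimizer, locally uniformly and with local convergence of $J$.
\item[(P3)] Let $O$ be a component of $\{u\ne0\}\cap\cC_\rho$. Let $B\Subset\cC_\rho$ be either $\cC_r$ or a flat disc of radius $r$. If $O$ meets the concentric ball of radius $r/2$, then $\sup_{O\cap B}|u|\ge c_0r$, where $c_0=c_0(l,\lambda_\pm)>0$.
\item[(P4)] The Weiss energy $\mathcal W(u,r)=r^{-2}J(u,\cC_r)-r^{-3}\int_{\p\cC_r}u^2$ satisfies
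\[
\p_r\mathcal W\ge r^{-2}\int_{\p\cC_r}(\p_ru-u/r)^2 .
\]
\end{enumerate}

Property (P3) is the nondegeneracy lemma of \cite{AC}. Its proof only uses competitors that decrease $|u|$, so it applies to each component separately. By (P1) and (P3), only finitely many components of $\{u>0\}\cap\cC_\rho$ meet $\cC_{\rho/4}$. Hence $0\in\p\{u>0\}$ implies $N^+(u)\ge1$.

\subsection{Homogeneous minimizers}\label{ss:hom}

Let $U=r\phi(\theta)$ be a minimizer of $J$. Since $\phi''+\phi=0$ where $\phi\ne0$, the set $\{U\ne0\}$ is a disjoint union of half-planes. In each of them $U=\pm aX_2$ with $a>0$, and we call $a^2-\lambda_\pm$ its \emph{excess}. The planar free boundary conditions \cite{ACF,DSV} hold along the boundary rays. They say that a half-plane bordering a gap of positive angle has excess zero, and that two half-planes sharing a ray have opposite signs and the same nonnegative excess. In particular, a nonzero homogeneous minimizer $U\ge0$ of $J_1$ is a rotation of some $U_\alpha$.

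For $v\ge0$ we have, almost everywhere and in any Euclidean coordinate,
\begin{equation}\label{e:null}
|Dv|^2+\chi_{\{v>0\}}=2\p_2v+|Dv-e_2|^2\chi_{\{v>0\}}.
\end{equation}
The integral of $\p_2v$ depends only on the boundary values of $v$.

\begin{lemma}[Removing phases]\label{l:remove}
Let $U$ be a $1$-homogeneous minimizer of $J$ whose half-planes have excess zero. The function $U'$ obtained by replacing $U$ with $0$ in some of them is also a minimizer.
\end{lemma}

\begin{proof}
Let $v$ agree with $U'$ outside $\cC_R$. Given $\e>0$, take a logarithmic cutoff $\eta\ge0$ with compact support, $\eta=1$ in $\cC_R$ and $\int|D\eta|^2<\e$. In each removed half-plane add $\pm\sqrt{\lambda_\pm}(X_2-R\eta)^+$ to $v$. These functions vanish wherever $v\ne0$, and the sum is a competitor for $U$. By \eqref{e:null},
\[
0\le J(v,\cC_R)-J(U',\cC_R)+(\lambda_++\lambda_-)R^2\e .
\]
Now let $\e\to0$.
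\end{proof}

\subsection{Blow-ups}

Minimizers need not grow linearly at the vertex, so we need two kinds of blow-up. The next lemma is proved in the appendix.

\begin{lemma}\label{l:growth}
Let $u$ be a minimizer of $J$ in $\cC_1$ with $u(0)=0$, and let $r_n=2^{-n}$. One of the following holds.
\begin{enumerate}
\item[(a)] A subsequence of $u_{r_n}$ is bounded in $H^1_{loc}(\cC)$.
\item[(b)] There are an integer $1\le m\le\beta$, numbers $M_n>0$ and angles $\varphi_n$ with $\varphi_{n+1}-\varphi_n\to0$, such that $u_{r_n}/M_n-\Re(e^{i\varphi_n}\xi^m)\to0$ locally uniformly.
\end{enumerate}
If $u\ge0$, then the whole sequence $u_{r_n}$ is bounded in $H^1_{loc}(\cC)$.
\end{lemma}

Suppose that $u_\rho\to U$ as in (P2) along a sequence $\rho\to0$. Then $\mathcal W(U,R)=\mathcal W(u,0^+)$ for all $R$, so $U$ is $1$-homogeneous by (P4).

\section{A holomorphic map into the cone}\label{s:map}

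In this section and the next two we assume $k\ge2$. Thus $l>2\pi$ and $b>0$.

\subsection{The eigenvector}

Fix $t\in T_k$ and a vector $c\neq0$ with $Lc=\Lambda c$. Since $L$ is nonzero and has trace zero, $\Lambda>0$. For $z=x+iy$ put
\[
s_j(z)=\sin\frac{z-t_j}2,\qquad v_j=\frac{c_j}{s_j},\qquad h=\sum_jv_j .
\]
We regard $2\pi$-periodic functions of $z$ as functions of $w=e^{iz}$, so that $\{y>0\}$ corresponds to the punctured unit disc. Unless the variable $w$ is displayed, primes denote derivatives in $z$. We write $\zeta_j=e^{it_j}$ and $K=\overline\D\setminus\{\zeta_1,\dots,\zeta_k\}$.

\begin{lemma}\label{l:h}
We have $|h|^2\ge\sum|v_j|^2$ for $y\ge0$, with equality for $y=0$. No $c_j$ vanishes, and $\Lambda$ is simple.
\end{lemma}

\begin{proof}
The matrix $M=\Lambda I-L$ is positive semidefinite and $Mc=0$. Therefore
\[
0=\sum_{j,n}\bar c_jM_{jn}c_n\Big(\cot\frac{\bar z-t_j}2-\cot\frac{z-t_n}2\Big)
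=\sum_{j,n}\bar v_jM_{jn}v_n\sin\Big(iy+\frac{t_j-t_n}2\Big).
\]
Expand the sine and use that $M_{jn}\sin\frac{t_j-t_n}2=-i$ for $j\ne n$. This gives
\[
|h|^2-\sum_j|v_j|^2=\tanh y\,\sum_{j,n}\bar v_jM_{jn}v_n\cos\frac{t_j-t_n}2 .
\]
The last sum is the average of the values of the form $M$ on the two vectors $(e^{\pm it_j/2}v_j)_j$, so it is nonnegative.

If $c_j=0$, then $h(t_j)=-i(Lc)_j=0$. This contradicts $|h(t_j)|^2=\sum_{n\neq j}|v_n(t_j)|^2>0$. Finally, an eigenspace of dimension at least two would contain a nonzero vector with a zero entry.
\end{proof}

Let $P=h\prod_ns_n$. Then $P(z)=e^{-i(k-1)z/2}Q(w)$ for a polynomial $Q$ of degree at most $k-1$. By Lemma \ref{l:h},
\begin{equation}\label{e:P}
|P|^2\ge\sum_j|p_j|^2\quad\text{for }y\ge0,\qquad\text{where } p_j=|c_j|\prod_{n\ne j}s_n .
\end{equation}
The right side never vanishes, and it is comparable to $e^{(k-1)y}$ as $y\to\infty$. So $Q$ has no zeros in $\overline\D$. Note also that
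\begin{equation}\label{e:h2}
h^2=\mathrm{const}\cdot\frac{wQ(w)^2}{\prod_j(w-\zeta_j)^2}.
\end{equation}

\begin{lemma}\label{l:Lambda}
$\Lambda(t)\ge k-1$, with equality exactly when the $t_j$ are equally spaced. In that case $c_j=e^{it_j/2}$ up to a common factor.
\end{lemma}

\begin{proof}
For $d_j=e^{it_j/2}$ we have $\bar d_j(Ld)_j=k-1+i\sum_{n\ne j}\cot\frac{t_j-t_n}2$. Summing over $j$ gives $\Lambda\ge k-1$. If equality holds then $d$ is an eigenvector, so all the cotangent sums vanish. Then $t$ is a critical point of $\sum_{j<n}\log\sin\frac{t_n-t_j}2$. This function is strictly concave on $T_k$ modulo translations, so its only critical points are the equally spaced ones.

Conversely, let $t$ be equally spaced. For $n=0,\dots,k-1$ the vector $(e^{i(n+1/2)t_j})_j$ is an eigenvector, with eigenvalue
\[
\sum_{j=1}^{k-1}\frac{\sin((2n+1)\pi j/k)}{\sin(\pi j/k)}=\sum_{j=1}^{k-1}\sum_{|m|\le n}e^{2\pi imj/k}=k-1-2n. \qedhere
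\]
\end{proof}

\subsection{Prescribing the gaps}

On the real axis write $P=|P|e^{-i\tau}$ with $\tau$ smooth, and let $\tau_j=\tau(t_{j+1})-\tau(t_j)$.

\begin{lemma}\label{l:delta}
We have $\delta_j=\pi-\tau_j$, $\ \sum_j\delta_j=\pi$, and $\delta_j\le\pi/2$.
\end{lemma}

\begin{proof}
Since $Q$ has no zeros in $\overline\D$, $\sum\tau_j=(k-1)\pi$. The quotient $P(t_{j+1})/P(t_j)$ is a negative multiple of $c_{j+1}/c_j$. So $\pi-\tau_j$ is a branch of $\arg(c_{j+1}/c_j)$, and it is continuous in $t$ because $\Lambda$ is simple. For equally spaced points $h(z+2\pi/k)=e^{i\pi/k}h(z)$. Then the $\tau_j$ are equal and $\pi-\tau_j=\pi/k$. This proves the first two claims.

For the third we follow the classical proof of the Bernstein--Szeg\H o inequality. Let $p=p_j$ and $|\zeta|<1$. By \eqref{e:P}, $|P-\zeta p|\ge(1-|\zeta|)|P|$ for $y\ge0$. Hence $P-\zeta p=e^{-i(k-1)z/2}Q_\zeta(w)$, where $Q_\zeta$ has degree at most $k-1$ and no zeros in $\overline\D$. Each zero contributes at most $1/2$ to $\Re(wQ_\zeta'(w)/Q_\zeta(w))$ on $|w|=1$. So the argument of $P-\zeta p$ is nonincreasing on $\R$. As $p$ is real there, this reads
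\[
\Im(P'\bar P)+\Im\big(\bar\zeta(p'P-pP')\big)\le0 .
\]
Taking the supremum over $\zeta$ gives $|(p/P)'|\le\tau'$. For the real function $\varrho=p/|P|$ this says $|\varrho'|\le\tau'\sqrt{1-\varrho^2}$. Now $|\varrho(t_j)|=1$, $\varrho(t_{j+1})=0$, and $|\varrho|<1$ in between. Integrating $(\arcsin\varrho)'$ we get $\tau_j\ge\pi/2$.
\end{proof}

\begin{lemma}\label{l:solve}
The system \eqref{e:system} has a solution.
\end{lemma}

\begin{proof}
The $\delta_j$ depend only on the differences $d_j=t_{j+1}-t_j$. In these variables \eqref{e:system} is the fixed point equation
\[
d_j=\frac{\alpha_j+\pi-2\delta_j(d)}b .
\]
By Lemma \ref{l:delta}, the right sides are at least $\alpha_j/b>0$ and add up to $(l-2\pi)/b=2\pi$. So they define a continuous map of the nonempty compact simplex $\{d_j\ge\alpha_j/b,\ \sum d_j=2\pi\}$ into itself. Brouwer's theorem gives a fixed point.
\end{proof}

\subsection{The map}

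From now on $t$ is any solution of \eqref{e:system}. Define
\[
g=\sum_jc_j^2\cot\frac{z-t_j}2,\qquad f=e^{ibz}g,\qquad Z=-\sum_j|c_j|^2\cot\frac{z-t_j}2,\qquad \psi=\frac{\sum_jv_j^2}{h^2}.
\]
As a function of $w$, $Z$ is rational of degree $k$. It maps $\D$ onto the upper half-plane $k$ to one, and the exterior of $\D$ onto the lower half-plane.

\begin{lemma}\label{l:f}
The functions $g/w$ and $\psi$ are holomorphic near $K$, and $g/w\ne0$, $|\psi|<1$ on $K$. With $\mu=b/\Lambda$,
\begin{align}
\frac{f'}{if}&=b+\frac{\Lambda\psi}{1-\psi},\label{e:star}\\
\Big|\frac{f'}{Z'}\Big|^2&=1-(1-\mu)\big(1-|\psi|^2+\mu|1-\psi|^2\big)\quad\text{for }y=0,\label{e:grad}\\
1-\psi&=-i\Lambda(z-t_j)+O(|z-t_j|^2)\quad\text{as }z\to t_j.\label{e:psi}
\end{align}
The total change of $\arg f$ along the interval $(t_j,t_{j+1})$ is $\alpha_j$.
\end{lemma}

\begin{proof}
The function $h^2(1-\psi)=\sum_{j\ne n}v_jv_n$ is periodic and tends to $0$ as $y\to\pm\infty$. Its poles are simple, and its residue at $t_j$ is $-4ic_j(Lc)_j=-4i\Lambda c_j^2$. The residues add up to zero, so $\sum c_j^2=0$. Thus $g$ also tends to $0$ as $y\to\pm\infty$. By Liouville's theorem, and by direct differentiation,
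\begin{equation}\label{e:g}
g=\frac i{2\Lambda}h^2(1-\psi),\qquad g'=-\frac12h^2\psi .
\end{equation}
These give \eqref{e:star} and \eqref{e:psi}.

By Lemma \ref{l:h}, $|\psi|\le1$. At a real point other than a pole, $v_j^2$ is a positive multiple of $c_j^2$. The $c_j^2$ do not all have the same argument, so $|\psi|<1$ there. By the maximum principle $|\psi|<1$ on $K$. Then \eqref{e:h2} and \eqref{e:g} show that $g/w$ is holomorphic and nonzero on $K$.

From \eqref{e:g} we have $f'=-\frac12e^{ibz}h^2(\mu+(1-\mu)\psi)$. On the real axis $Z'=\frac12\sum|v_j|^2=\frac12|h|^2$. Hence $|f'/Z'|=|\mu+(1-\mu)\psi|$ there, which is \eqref{e:grad}.

Along $(t_j,t_{j+1})$ the argument of $h^2$ changes by $-2\tau_j$. The argument of $1-\psi$ goes from $-\pi/2$ to $\pi/2$, by \eqref{e:psi} and because $\Re(1-\psi)>0$. So $\arg f$ changes by $b(t_{j+1}-t_j)-2\tau_j+\pi$. This is $\alpha_j$ by Lemma \ref{l:delta} and \eqref{e:system}.
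\end{proof}

Since $f=w^\beta(g/w)$, we can define a holomorphic map $F:K\to\cC$ by
\[
\xi=F(w)=w\,(g/w)^{1/\beta}.
\]
It is proper and vanishes only at $w=0$. Read in the isometric coordinate $\xi^\beta$, it is the function $f$.

We now look at $F$ near $\zeta_j$. Both $Z$ and $X=-e^{-ibt_j}(\bar c_j/c_j)f$ have a simple pole at $t_j$ with residue $-2|c_j|^2$. Hence for large $|Z|$ there is a convergent, invertible Laurent expansion
\begin{equation}\label{e:end}
X=Z+a_j+\frac{q_j}Z+O(|Z|^{-2}).
\end{equation}
As $z$ passes above $t_j$ from left to right on a small half circle, $\arg X$ goes from $o(1)$ to $\pi+o(1)$. Between $t_j$ and $t_{j+1}$ the angle $\theta=\arg f$ changes by $\alpha_j$. So, after a rotation of $\cC$, the function $X$ is the Euclidean coordinate of the $j$-th half-plane of $U_\alpha$ evaluated at $F$, for every $j$.

Enlarge each half-plane by a small angle on both sides to get disjoint sectors $S_j$. By \eqref{e:end} and properness we have the following.
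\begin{itemize}
\item[(E)] A point far from the vertex has at most one preimage under $F$. It has one exactly when it lies in some $S_j$ and $\Im Z(X)\ge0$, where $Z(X)$ is the inverse of \eqref{e:end}.
\end{itemize}
Finally we transplant $\Im Z$ to the cone by setting
\[
V(\xi)=\max\{\Im Z(w):\ w\in K,\ F(w)=\xi\},
\]
with $V=0$ outside $F(K)$.

\section{The vertex and the free boundary: Case $l<2\pi(1+\Lambda)$}\label{s:below}

In this case $0<\mu<1$, and we turn $V$ into a better competitor than $U_\alpha$.

\begin{proposition}\label{p:below}
If $l<2\pi(1+\Lambda)$, then $U_\alpha$ is not a minimizer.
\end{proposition}

For large $R$ let $K_R=\{w\in K:|Z|\le R\}$. Its boundary consists of arcs of the unit circle and of $k$ small arcs $\Gamma_j$ around the points $\zeta_j$. On $\Gamma_j$ we have $Z=Re^{i\varphi}$ with $0\le\varphi\le\pi$. We estimate the energy inside and outside $F(K_R)$ separately.

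\subsection{The inner region}

\begin{lemma}\label{l:inner}
$V\in H^1_{loc}(\cC)$ and $J_1(V,F(K_R))\le k\pi R^2+o(1)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
The map $F$ has finitely many critical values. Near any other point $V$ is either zero or the maximum of finitely many Lipschitz functions $(\Im Z\circ F^{-1})^+$, one for each preimage. The area formula gives
\[
J_1(V,F(K_R))\le\int_{K_R}|Z'|^2\,dx\,dy+\int_{K_R}|f'|^2\,dx\,dy .
\]
Since $V$ is locally bounded and points have zero capacity, $V\in H^1_{loc}$. The first integral is $k\pi R^2/2$, because $Z$ covers a half disc $k$ times.

The second integral is $\frac1{2i}\int_{\p K_R}\bar f\,df$. Write $f^*(z)=\overline{f(\bar z)}$. The function $f^*f'=g^*(g'+ibg)$ is holomorphic in $w$ on $K$ and vanishes at $w=0$. So $\int_{\p K_R}f^*df=0$ by Cauchy's theorem. As $\bar f=f^*$ on the real axis,
\[
\int_{K_R}|f'|^2=\frac1{2i}\sum_j\int_{\Gamma_j}(\bar X-X^*)\,dX .
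\]
Since $Z^*=Z$, the expansion \eqref{e:end} gives on $\Gamma_j$
\[
\bar X-X^*=-2i\sin\varphi\Big(R-\frac{\bar q_j}R\Big)+O(R^{-2}),\qquad
\frac{dX}{d\varphi}=i\Big(Re^{i\varphi}-\frac{q_j}Re^{-i\varphi}\Big)+O(R^{-2}).
\]
The $j$-th term is therefore $\frac\pi2(R^2+q_j-\bar q_j)+O(R^{-1})$. Its real part is $\pi R^2/2+o(1)$.
\end{proof}

\subsection{The ends}

By (E), in $S_j\cap\{r>R/2\}$ we have $V=(X_2+\phi_j)^+$, where $\phi_j=\Im(Z(X)-X)$ is bounded and $|D\phi_j|=O(r^{-2})$. Let $\eta$ be the radial logarithmic cutoff equal to $1$ for $r\le2R$ and to $0$ for $r\ge R^2$. Define $v=(X_2+\eta\phi_j)^+$ in these regions and $v=V$ elsewhere. Then $v=V$ on $F(K_R)\subset\cC_{2R}$, and $v=U_\alpha$ outside $\cC_{R^2}$.

\begin{lemma}\label{l:energy}
As $R\to\infty$,
\[
J_1(v,\cC_{R^2})-J_1(U_\alpha,\cC_{R^2})\le-\pi\sum_j\Re q_j+o(1).
\]
\end{lemma}

\begin{proof}
The part of $\{v>0\}\cap\cC_{R^2}$ outside $F(K_R)$ lies in the regions
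\[
E_j=\{X\in S_j:\ R/2<|X|<R^2,\ |Z(X)|>R\}.
\]
We apply \eqref{e:null} in $E_j$. The last term contributes at most $\int_{E_j}|D(\eta\phi_j)|^2=O(1/\log R)$. The other term contributes $-2\int_{\p E_j}v\,dX_1$. The lateral sides of $E_j$ give nothing, and the outer arc gives $\pi R^4$. The inner arc gives
\[
2\int_0^\pi R\sin\varphi\,\Re\frac{dX}{d\varphi}\,d\varphi=-\pi(R^2+\Re q_j)+O(R^{-1}).
\]
We sum over $j$, add Lemma \ref{l:inner}, and subtract $J_1(U_\alpha,\cC_{R^2})=k\pi R^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:below}]
Let $z\to t_j$ along the real axis. By \eqref{e:end},
\[
|f'/Z'|^2=1-2(\Re q_j)Z^{-2}+O(|Z|^{-3}).
\]
By \eqref{e:grad}, the left side is at most $1-\mu(1-\mu)|1-\psi|^2$. By \eqref{e:psi}, $Z^2|1-\psi|^2\to4\Lambda^2|c_j|^4$. Hence
\[
\Re q_j\ge2b(\Lambda-b)|c_j|^4>0 .
\]
For large $R$, Lemma \ref{l:energy} shows that $v$ has less energy than $U_\alpha$.
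\end{proof}

\begin{remark}
Both lemmas remain valid for $k=1$ and $l>\pi$, with $Z=-\cot(z/2)$ and $g=\cot(z/2)+i$. In that case $q_1=-2b(b+1)$, which is positive for $l<2\pi$. This replaces the iterative construction of \cite{ACL} by a single competitor.
\end{remark}

\section{The vertex and the free boundary: Case $l\ge2\pi(1+\Lambda)$}\label{s:above}

Now $\mu\ge1$, and we use the dilations of $V$ as barriers.

\begin{proposition}\label{p:above}
If $l\ge2\pi(1+\Lambda)$, then $U_\alpha$ is a minimizer.
\end{proposition}

\subsection{A star-shaped supersolution}

\begin{lemma}\label{l:super}
The set $\Omega=\{V>0\}$ is star-shaped about $0$ and has analytic boundary. The function $V$ is harmonic in $\Omega$ and smooth up to $\p\Omega$, and
\[
|DV|\le1\ \text{ on }\p\Omega,\qquad V-r\p_rV>0\ \text{ in }\overline\Omega .
\]
As $\rho\to\infty$, $V_\rho$ decreases pointwise to $U_\alpha$.
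\end{lemma}

\begin{proof}
Since $|\psi|<1$, \eqref{e:star} gives on $K$
\[
\beta\Re\frac{wF'(w)}{F(w)}=\Re\frac{f'}{if}>b-\frac\Lambda2>0 .
\]
So $F$ is univalent and starlike, $\Omega=F(\D)$, and $V=\Im Z\circ F^{-1}$ in $\Omega$. The boundary of $\Omega$ consists of the images of the $k$ intervals $(t_j,t_{j+1})$. Along the $j$-th one, $\theta$ has positive derivative and sweeps out the $j$-th gap. Thus each ray in an open gap crosses $\p\Omega$ once and transversally, and every other ray stays in $\Omega$. By \eqref{e:grad}, $0<|DV|=|Z'/f'|\le1$ on $\p\Omega$.

The function $V-r\p_rV=\Im(Z-fZ'/f')$ is harmonic in $\D$. It is bounded near each $\zeta_j$ by \eqref{e:end}. On the rest of the unit circle it equals $-r\p_rV$, which is positive by transversality. So it is positive everywhere, and $V_\rho$ is nonincreasing in $\rho$. In the closed half-planes $V=X_2+O(1)$ by (E), and on each ray of a gap $V$ eventually vanishes. Hence $V_\rho\to U_\alpha$.
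\end{proof}

\subsection{Calibration}

The next step is the Weierstrass field argument.

\begin{lemma}\label{l:calib}
Let $v\in H^1_{loc}$ be locally bounded, with $v\ge V$ everywhere and $v=V$ outside $\cC_R$. Then $J_1(v,\cC_R)\ge J_1(V,\cC_R)$. The same holds with any $V_\rho$ in place of $V$.
\end{lemma}

\begin{proof}
We work in the coordinate $\xi$, with Euclidean gradient $\nabla$ and area density $\omega=\beta^2|\xi|^{2\beta-2}$. For $0<\rho\le1$ consider the graph of $V_\rho$ over the closure of $\{V_\rho>0\}$. On this set $\p_\rho V_\rho<0$ by Lemma \ref{l:super}. Also $V_\rho\to\infty$ locally uniformly as $\rho\to0$, because $V(0)>0$. So these graphs foliate $\{(\xi,s):s\ge V(\xi)\}$, smoothly up to the boundary.

Define the slope field $Y$ by $Y(\xi,V_\rho(\xi))=\nabla V_\rho(\xi)$. Since the leaves are harmonic, $2\operatorname{div}_\xi Y+\p_s|Y|^2=0$. For $\xi\notin\Omega$ the gradient bound of Lemma \ref{l:super} gives $|Y(\xi,0)|^2\le\omega(\xi)$.

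The vector field $G(\xi)=2\int_{V(\xi)}^{v(\xi)}Y(\xi,s)\,ds$ belongs to $H^1$ and has compact support. Its divergence is
\[
\operatorname{div}G=2Y(\xi,v)\cdot\nabla v-|Y(\xi,v)|^2-2Y(\xi,V)\cdot\nabla V+|Y(\xi,V)|^2 .
\]
In $\Omega$ this is at most $|\nabla v|^2-|\nabla V|^2$. Outside $\Omega$ it vanishes almost everywhere on $\{v=0\}$, and it is at most $|\nabla v|^2+\omega$ on $\{v>0\}$. Integrating proves the claim for $V$. The claim for $V_\rho$ follows by scaling.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:above}]
Let $v=U_\alpha$ outside $\cC_R$; all energies are taken in $\cC_R$. After a truncation we may assume that $v$ is nonnegative and locally bounded. Since $V_\rho\ge U_\alpha$, Lemma \ref{l:calib} applies to $\max(v,V_\rho)$. From
\[
J_1(\min(v,V_\rho))+J_1(\max(v,V_\rho))=J_1(v)+J_1(V_\rho)
\]
we get $J_1(\min(v,V_\rho))\le J_1(v)$. Let $\rho\to\infty$. By lower semicontinuity, $J_1(\min(v,U_\alpha))\le J_1(v)$. The function $\min(v,U_\alpha)$ has the same boundary values as $U_\alpha$ on each half disc of $\{U_\alpha>0\}\cap\cC_R$. So \eqref{e:null} gives $J_1(U_\alpha)\le J_1(\min(v,U_\alpha))$.
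\end{proof}

Lemma \ref{l:solve} and Propositions \ref{p:below} and \ref{p:above} prove Theorem \ref{t:class}.

\section{Several phases through the vertex}\label{s:phases}

\subsection{Homogeneous minimizers}

\begin{proof}[Proof of Corollary \ref{c:explicit}]
If $U_\alpha$ is a minimizer, Theorem \ref{t:class} and Lemma \ref{l:Lambda} give $l\ge2\pi(1+\Lambda)\ge2\pi k$. Equality forces $t$ to be equally spaced, and then the gaps are equal by \eqref{e:system}. Conversely, if the gaps are equal, then equally spaced points solve \eqref{e:system} and have $\Lambda=k-1$. This proves (1).

For $k=2$, Lemma \ref{l:delta} gives $\delta_1=\delta_2=\pi/2$. Hence $t_2-t_1=\alpha_1/b$, where $b=(\alpha_1+\alpha_2)/2\pi$. Since $\Lambda=1/\sin\frac{t_2-t_1}2$, the condition $b\ge\Lambda$ is the one in (2).

For (3), use Lemma \ref{l:remove} to remove all the phases except the two next to the $j$-th gap. By (2),
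\[
2\pi\le(l-2\pi)\sin\frac{\pi\alpha_j}{l-2\pi}<\pi\alpha_j .
\]
On the other hand, any $\alpha_1>2$ satisfies (2) when $\alpha_2$ is large.
\end{proof}

By the main theorem of \cite{ACL}, part (1) also holds for $k=1$. We can now list the homogeneous two phase minimizers.

\begin{proposition}\label{p:two}
The $1$-homogeneous minimizers of $J$ are exactly the functions
\[
U=\sqrt{\lambda_++\kappa}\;U'-\sqrt{\lambda_-+\kappa}\;U''
\]
with the following properties. Each of $U'$, $U''$ is either zero or a rotation of a minimizing $U_\alpha$, and $U'U''=0$. The constant $\kappa$ is nonnegative, and $\kappa=0$ unless $\{U=0\}$ has measure zero.
\end{proposition}

\begin{proof}
Let $U$ be a homogeneous minimizer. By Section \ref{ss:hom}, all its half-planes have the same excess $\kappa\ge0$, and $\kappa=0$ if there is a gap. If $\kappa=0$, then $U'$ and $U''$ are minimizers by Lemma \ref{l:remove}. If $\kappa>0$, the signs alternate. Then all the gaps of $U'$ and of $U''$ equal $\pi$, and Corollary \ref{c:explicit}(1) applies.

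Conversely, let $U$ have the stated form, and let $J^\kappa$ be the functional with coefficients $\lambda_\pm+\kappa$. It is the sum of a one phase energy of $v^+$ and a one phase energy of $v^-$, so $U$ minimizes $J^\kappa$. Moreover $J^\kappa(v,\cC_R)\le J(v,\cC_R)+\kappa|\cC_R|$ for every $v$, with equality for $v=U$. So $U$ minimizes $J$.
\end{proof}

\subsection{Proof of Theorem \ref{t:count}}

By symmetry it is enough to bound $N^+$. Let $O_1,\dots,O_N$ be distinct components of $\{u>0\}\cap\cC_\rho$ with $0$ in their closures, and let $u^i=u\chi_{O_i}$. These functions are subharmonic and inherit the modulus of continuity of $u$. By (P3),
\begin{equation}\label{e:nondeg}
\sup_{\cC_r}u^i\ge c_0r\qquad\text{for } r<\rho .
\end{equation}
We consider the two cases of Lemma \ref{l:growth}.

In case (a), a subsequence of $u_{r_n}$ converges to a homogeneous minimizer $U$. Along a further subsequence, $u^i_{r_n}$ converges locally uniformly to some $U^i\ge0$, which is nonzero by \eqref{e:nondeg}. We have $U^i(U^i-U)=0$, and $U^iU^j=0$ for $i\ne j$. So the sets $\{U^i>0\}$ are disjoint, nonempty unions of half-planes of $\{U>0\}$. By Proposition \ref{p:two} and Corollary \ref{c:explicit}(1), there are at most $\beta$ such half-planes. Hence $N\le\beta$.

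In case (b), put $\Theta_n=\cos(m\theta/\beta+\varphi_n)$. In the annulus $\{r_{n+1}\le r\le r_n\}$ the set $\{\Theta_n\ge1/2\}$ has $m$ connected pieces. For large $n$ we have $u>0$ on them, and each one meets a piece of the preceding annulus. So all the pieces with $n$ large lie in at most $m$ components of $\{u>0\}\cap\cC_\rho$. Given $\e>0$, for large $n$ the set $\{\Theta_n\ge\e\}$ in the annulus lies in those same components, and $u<0$ on $\{\Theta_n\le-\e\}$.

If $N>m$, it follows that some $O_i$ meets $\p\cC_r$ in a set whose angular measure tends to $0$ with $r$. The Poisson formula in the coordinate $\xi$ then gives $\sup_{\cC_{r/2}}u^i\le o(1)\sup_{\cC_r}u^i$. Iterating this contradicts \eqref{e:nondeg}. Thus $N\le m\le\beta$.

For the examples, let $1\le k\le\beta$. Take $k$ equally spaced positive half-planes. Their gaps are at least $\pi$, so we can place a negative half-plane in the middle of each. With $\kappa=0$ this is a minimizer, by Proposition \ref{p:two} and Corollary \ref{c:explicit}(1). Lemma \ref{l:remove} lets us remove any of its phases. If $\beta<1$ we take $u=0$. \qed

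\subsection{Proof of Theorem \ref{t:reg}(1)}

By Lemma \ref{l:growth}, the family $u_\rho$ is precompact as $\rho\to0$. By (P3) its limits are nonzero, so they are rotations of minimizing functions $U_\alpha$. They all have the same number $k$ of phases, because $\mathcal W(U_\alpha,1)=k\pi/2$. All their gaps exceed $2$.

For each large $n$ choose a blow-up at distance $o(1)$ from $u_{r_n}$ in $L^\infty(\cC_2)$. The axes of the half-planes of two consecutive choices differ by $o(1)$. Interpolating, we get continuous functions $\theta_1(r),\dots,\theta_k(r)$ such that, for small $\rho$, the regions
\[
A_j=\{0<r<\rho,\ |\theta-\theta_j(r)|<\tfrac\pi2+\tfrac34\}
\]
are disjoint. By (P3), $u$ vanishes in $\cC_\rho$ outside the smaller regions $\{|\theta-\theta_j(r)|<\frac\pi2+\frac12\}$.

The map $(r,\theta)\mapsto re^{i\theta}$ is an injective local isometry of $A_j$ into the plane. Use it to transplant $u|_{A_j}$, and extend by zero to the disc $B_\rho$. The resulting function minimizes $J_1$ near every point other than the origin, so it is a viscosity solution there. Its blow-ups at the origin all have the form $(x\cdot e)^+$ with $|e|=1$. Blowing up a touching test function shows that the viscosity condition also holds at the origin. By (P3), the free boundary is as flat as we wish at small scales.

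A sufficiently flat free boundary of a viscosity solution is a $C^{1,\gamma}$ graph \cite[Theorem 1.1]{DS}, and is then analytic \cite{KN}. In particular each $\theta_j(r)$ converges as $r\to0$, so the blow-up of $u$ is unique. \qed

\section{Appendix}

\subsection{Growth at the vertex}

\begin{proof}[Proof of Lemma \ref{l:growth}]
Constants in this proof may depend on $u$. Let $H_n=\Re\sum_ma_{n,m}\xi^m$ be the harmonic replacement of $u$ in $\cC_{r_n}$. By minimality $\|D(u-H_n)\|_{L^2(\cC_{r_n})}\le Cr_n$, and so
\[
\|D(H_{n+1}-H_n)\|_{L^2(\cC_{r_{n+1}})}\le Cr_n .
\]
The modes are orthogonal, and $\|D\Re(a\xi^m)\|^2_{L^2(\cC_r)}=\pi m|a|^2r^{2m/\beta}$. We split them into three groups.

For $1\le m<\beta$ we get $|a_{n+1,m}-a_{n,m}|\le Cr_n^{1-m/\beta}$. So $a_{n,m}=a_m+O(r_n^{1-m/\beta})$ for some $a_m$.

Put $A_n=a_{n,\beta}$ if $\beta$ is an integer, and $A_n=0$ otherwise. Then $|A_{n+1}-A_n|\le C$.

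Let $e_n$ be the $L^2(\cC_{r_n})$ norm of the gradient of the part of $H_n$ with $m>\beta$. If $m_0$ is the least integer larger than $\beta$, then $e_{n+1}\le2^{-m_0/\beta}e_n+Cr_n$. Hence $e_n\le Cr_n$.

Together these give, for each fixed $R$ and all large $n$,
\[
\Big\|D\Big(u-\Re\sum_{1\le m<\beta}a_m\xi^m-\Re(A_n\xi^\beta)\Big)\Big\|_{L^2(\cC_{Rr_n})}\le C(R)\,r_n .
\]
If some $a_m\ne0$, take the least such $m$ and let $M_n=|a_m|r_n^{m/\beta-1}$, $\varphi_n=\arg a_m$. If all $a_m$ vanish and $|A_n|\to\infty$, take $m=\beta$, $M_n=|A_n|$, $\varphi_n=\arg A_n$. In both cases $M_n\to\infty$, and the difference in (b) has gradient tending to $0$ in $L^2_{loc}$. The functions $u_{r_n}/M_n$ vanish at $0$ and are minimizers with coefficients $\lambda_\pm/M_n^2$. So (P1) makes the convergence locally uniform, and (b) holds.

In the remaining case all $a_m$ vanish and a subsequence of $A_n$ is bounded, which gives (a). If $u\ge0$, no rescaling of $u$ can approach a function that changes sign. Then all $a_m$ vanish and the whole sequence $A_n$ is bounded.
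\end{proof}

\subsection{Minimizers that are not Lipschitz}

We prove Theorem \ref{t:reg}(2), starting with $m=1<\beta$. The idea is to vary the boundary data until the zero set passes through the vertex. The difficulty is that minimizers might jump over the vertex, so we need uniqueness.

Let $\Sigma=(-1,1)\times(\R/2\Z)$, with coordinates $\xi=(\xi_1,\xi_2)$, $|\xi_2|\le1$. Take a smooth cutoff $\eta\ge0$ supported in $\{|\xi|\le1/2\}$ and equal to $1$ in $\{|\xi|\le1/4\}$. For small $\e>0$ put
\[
\omega_\pm=\e\lambda_\pm\eta\,\beta^2|\xi|^{2\beta-2},\qquad
I(u)=\int_\Sigma|\nabla u|^2+\omega_+\chi_{\{u>0\}}+\omega_-\chi_{\{u<0\}} .
\]
With $\gamma=\min(1,2\beta-2)>0$ we have
\begin{equation}\label{e:weights}
\|\omega_\pm\|_{C^{0,\gamma}}\le C\e,\qquad|\p_1\omega_\pm|\le C\e|\xi_2|^{\gamma-1}.
\end{equation}
For a real parameter $t$ with $|t|\le1/2$, we minimize $I$ among the functions equal to $t\pm1$ on $\{\xi_1=\pm1\}$.

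\begin{lemma}\label{l:gradient}
For small $\e$, every minimizer satisfies $|\nabla u-e_1|\le C\sqrt\e$ almost everywhere in $\Sigma$.
\end{lemma}

\begin{proof}
Comparison with $\xi_1+t$ gives $\int_\Sigma|\nabla u-e_1|^2\le C\e$. Outside the support of $\eta$ the function $u-\xi_1-t$ is harmonic, and it vanishes on $\p\Sigma$. This proves the claim for $|\xi|\ge3/4$.

Now fix $\xi_0$ with $|\xi_0|\le3/4$, and consider discs $B_r$ centered at $\xi_0$ with $r\le1/8$. We complete the square on each phase, as in \cite{ASW}. For a vector $p$ with $1/2\le|p|\le2$, let $a_0=1$ and $a_\pm=(1+\omega_\pm(\xi_0)/|p|^2)^{1/2}$. Put $v=u^+/a_+-u^-/a_-$ and
\[
E(p,r)=\frac1{|B_r|}\int_{B_r}|\nabla u-a_{\sgn u}\,p|^2=\frac1{|B_r|}\int_{B_r}a_{\sgn v}^2|\nabla v-p|^2 .
\]
The quantity $|B_r|E$ is the energy of $u$ in $B_r$ with the weights frozen at $\xi_0$, plus
\[
|p|^2|B_r|-2p\cdot\int_{B_r}\nabla(a_+u^+-a_-u^-).
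\]
This last expression depends only on the trace of $u$. Let $H$ be the harmonic replacement of $v$ in $B_r$, and compare $u$ with $a_+H^+-a_-H^-$. By \eqref{e:weights},
\[
\int_{B_r}|\nabla v-p|^2\le(1+C\e)\int_{B_r}|\nabla H-p|^2+C\e r^{2+\gamma}.
\]
Hence $\int_{B_r}|\nabla(v-H)|^2\le C\e r^2(E+r^\gamma)$.

Let $p'=\nabla H(\xi_0)$. Then $|p'-p|^2\le E$, and $|\nabla H-p'|^2\le C\sigma^2E$ in $B_{\sigma r}$ for $\sigma\le1/2$. Replacing $p$ by $p'$ changes $a_\pm$ by at most $C\e|p-p'|$. Thus, as long as $1/2\le|p'|\le2$,
\[
E(p',\sigma r)\le C(\sigma^2+\e\sigma^{-2})E(p,r)+C\e\sigma^{-2}r^\gamma .
\]
Choose $\sigma$ and then $\e$ so that the first coefficient is at most $1/2$. We iterate starting from $E(e_1,1/8)\le C\e$. This gives vectors $p_n$ with $E(p_n,\sigma^n/8)\le C\e\vartheta^n$ for some $\vartheta<1$. In particular $|p_n-e_1|\le C\sqrt\e$, so the iteration never stops. The claim follows whenever $\xi_0$ is a Lebesgue point of $\nabla u$.
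\end{proof}

\begin{lemma}\label{l:unique}
For small $\e$ and every $|t|\le1/2$, the minimizer of $I$ is unique.
\end{lemma}

\begin{proof}
By Lemma \ref{l:gradient}, the level sets $\{u=s\}$ of a minimizer are graphs $\xi_1=\Phi(s,\xi_2)$. The function $\Phi$ is Lipschitz on $(t-1,t+1)\times(\R/2\Z)$, its gradient is close to $(1,0)$, and $\Phi(t\pm1,\cdot)=\pm1$. Conversely, every such $\Phi$ defines a competitor, whose energy is
\[
\iint\frac{1+(\p_2\Phi)^2}{\p_s\Phi}\,ds\,d\xi_2+\int G(\Phi(0,\xi_2),\xi_2)\,d\xi_2,
\qquad G(a,\xi_2)=\int_a^1\omega_+\,d\xi_1+\int_{-1}^a\omega_-\,d\xi_1 .
\]
The first integrand is a uniformly convex function of $\nabla\Phi$ near $(1,0)$. By \eqref{e:weights}, $|\p_a^2G|\le C\e|\xi_2|^{\gamma-1}$.

Let $\Phi^1,\Phi^2$ correspond to two minimizers, and let $\phi=\Phi^1-\Phi^2$. Comparing with $(\Phi^1+\Phi^2)/2$ gives
\[
\iint|\nabla\phi|^2\le C\e\int|\xi_2|^{\gamma-1}\phi(0,\xi_2)^2\,d\xi_2\le C\e\iint|\nabla\phi|^2 .
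\]
In the last step we used that $|\xi_2|^{\gamma-1}\in L^p$ for some $p>1$, that $\phi$ vanishes at $s=t\pm1$, and that traces of $H^1$ functions of two variables lie in every $L^q$ with $q<\infty$. So $\phi=0$ for small $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}(2)]
Let $u^t$ be the minimizer of $I$. The minimal energy is continuous in $t$, since we can adjust the boundary values of a competitor away from the support of $\eta$. The functions $u^t$ are uniformly Lipschitz. So, by lower semicontinuity and Lemma \ref{l:unique}, they depend continuously on $t$ in the uniform norm. Since $|u^t(0)-t|\le C\sqrt\e$, there is a $t$ with $u^t(0)=0$.

On $\{|\xi|<1/4\}$, the function $u^t/\sqrt\e$ is a minimizer of $J$ on the cone. By Lemma \ref{l:gradient}, the supremum of its modulus over $\cC_r$ is comparable to $r^{1/\beta}$. A dilation gives a minimizer in $\cC_1$. This proves the case $m=1$.

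For general $m<\beta$, take such a minimizer $u$ on the cone of length $l/m>2\pi$. Lift it to a function $\tilde u$ on $\cC_1$ by the $m$-fold covering. Let $v$ be a minimizer with the boundary values of $\tilde u$. Its rotations by multiples of $l/m$ are minimizers with the same boundary values. So is their maximum, because $J(\max)+J(\min)$ is the sum of the two energies. This maximum descends to the smaller cone, and therefore $J(v)\ge mJ(u)=J(\tilde u)$. Thus $\tilde u$ is a minimizer, and it has the required growth.
\end{proof}

\end{document}
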